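\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[left=1.0in, right=1.0in, top=1.25in, bottom=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{\indent\sc Theorem}[section]
\newtheorem{cor}[theo]{\indent\sc Corollary}
\newtheorem{prop}[theo]{\indent\sc Proposition}
\newtheorem{lem}[theo]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{\indent\sc Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ca}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\triv}{\mathrm{triv}}

\begin{document}

\title[The optimal spectral gap of quantum group categories]{The optimal spectral gap for quantum $G_2$ and all higher rank quantum group categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
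\keywords{$C^*$-tensor category, property (T), spectral gap, minimal representation}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra of rank at least two and let $q\neq 1$ be positive. We determine the best constants in property (T) for the category of type 1 unitary representations of $U_q(\g)$: for every object, we compute its norm in the universal $C^*$-algebra of the category, away from the trivial representation and its twists by the center. In types $A$, $C$, $D$, $E$ the norm is attained at the parameter of the minimal representation. In types $B$, $F_4$, $G_2$ one further character competes with it, and this character has no counterpart for the complex Lie group.
\end{abstract}

\maketitle

\section{Introduction}

Popa and Vaes \cite{PV} attached to a rigid $C^*$-tensor category $\ca$ a completion $C^*(\ca)$ of its fusion algebra, whose representations are called admissible. When the fusion rules are commutative, property (T) says that the dimension function is an isolated point of the spectrum of $C^*(\ca)$. The main examples that do not come from discrete groups are the categories $\mathscr C_q(\g)$ of finite dimensional type 1 unitary representations of $U_q(\g)$, for positive $q\ne1$. Property (T) was proved for $\mathfrak{sl}_{2n+1}$ by Arano \cite{Ar1}, for $\g_2$ by C.~Jones \cite{Jo} using skein theory, and then for every simple $\g$ of rank at least two by Arano \cite{Ar2}. The last paper compares the spectrum with the unitary dual of the complex Lie group. This determines the spectrum in type $A$, and in other types it applies to parameters with small imaginary part.

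Here we answer the quantitative question: how large is the gap? We do so for every $\g$, every $q$ and every object.

Let $\g$ be simple of rank at least two, and put $\ca=\mathscr C_q(\g)$. Since $q$ and $q^{-1}$ give equivalent categories, we take $0<q<1$. Let $K$ be the simply connected compact group, $T$ a maximal torus and $W$ the Weyl group. We number the simple roots $\alpha_i$ and fundamental weights $\omega_i$ as in Bourbaki, put $\rho=\sum\omega_i$, and give short roots squared length $2$. Integral weights $\mu$ are characters of $T_\C$. For a real weight $\lambda$, define $t_\lambda\in T_\C$ by
$$\mu(t_\lambda)=q^{-2(\lambda,\mu)}.$$
Every $t\in T_\C$ is uniquely of the form $st_\lambda$ with $s\in T$. The characters of the fusion algebra are the evaluations $V\mapsto\chi_V(t)$ of Weyl characters, so the spectrum of $C^*(\ca)$ is a compact set $\Sigma\subset T_\C/W$. We call $t$ \emph{admissible} if its orbit lies in $\Sigma$. The quantum dimension is $d(V)=\chi_V(t_\rho)$. Put $\Sigma_\triv=\{zt_\rho: z\in Z(K)\}$.

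Define a dominant weight $\lambda_0$ by the following table, where $B_n$ has $n\ge3$ and $D_n$ has $n\geq4$.
$$\begin{array}{c|ccccccc}
 & A_{n-1}&B_n&C_n&D_n&E_n&F_4&G_2\\ \hline
\rho-\lambda_0&\frac{\omega_{\lfloor n/2\rfloor}+\omega_{\lceil n/2\rceil}}2&\frac{\omega_{n-2}+\omega_{n-1}}2&\frac{\omega_n}2&\omega_{n-2}&\omega_4&\frac{\omega_1+\omega_2}2&\frac{2\omega_2}3
\end{array}$$
Outside type $A$, this is the infinitesimal character of the Joseph ideal \cite{Jos1}. In types $B_n$, $F_4$, $G_2$ we need one more point. Let $\alpha_o$ be the short simple root adjacent to a long one. Choose $s_*\in T$ with $\alpha_i(s_*)=1$ for $i\ne o$, and with $\alpha_o(s_*)$ equal to $-1$, $-1$, $e^{2\pi i/3}$ respectively. Put
$$\lambda_*=\rho-\omega_o,\qquad t_*=s_*t_{\lambda_*}.$$
In the remaining types, all mention of $t_*$ is to be omitted.

\begin{theo}\label{main}
The points of $\Sigma_\triv$ and the points $t_{\lambda_0}$ and $t_*$ are admissible. If $st_\lambda$ is admissible and is not $W$-conjugate to $t_*$ or to a point of $\Sigma_\triv$, then $\lambda$ lies in the convex hull of $W\lambda_0$.
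\end{theo}

In particular the points of $\Sigma_\triv$ are isolated, which is property (T). Let $p\in C^*(\ca)$ be the characteristic function of $\Sigma_\triv$. We have $|\chi_V(st_\lambda)|\le\chi_V(t_\lambda)$, and the right side is a convex $W$-invariant function of $\lambda$. This gives the optimal gap.

\begin{cor}\label{norm}
For every object $V$ of $\ca$, and more generally for every linear combination $V$ of objects with non-negative coefficients,
$$\|V(1-p)\|_{C^*(\ca)}=\max\{\chi_V(t_{\lambda_0}),\ |\chi_V(t_*)|\}.$$
\end{cor}

For $G_2$, the projection $p$ is the Kazhdan projection. If $X$ and $Y$ are the $7$- and $14$-dimensional objects and $[n]_q=(q^n-q^{-n})/(q-q^{-1})$, then
$$\|X(1-p)\|=[7]_q=\frac{d(X)}{q^4-1+q^{-4}},\qquad \|Y(1-p)\|=\max\{[11]_q+[3]_q,\ [5]_{q^3}\}.$$
In the second formula the first term is larger for $q$ near $1$, and the second is larger for $q$ near $0$. The absence of spectrum of $X$ between $[7]_q$ and $d(X)$ can already be read off from the inequalities of \cite{Jo}, and we use this at one point of the proof.

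The argument runs as follows. An admissible $t$ defines a state on the quantized function algebra of $K$. In Soibelman's representations of that algebra we exhibit products of matrix coefficients whose norms are exponentially small. We then expand the value of the state on these elements in traces over Verma modules. Comparing exponents gives linear inequalities for $\lambda$, one family for each root that does not satisfy an integrality condition. These imply the upper bound, except on two small sets in types $F_4$ and $G_2$, which we remove by deformation arguments. The norm estimate is modelled on the use of Heisenberg subgroups and the oscillator representation to bound matrix coefficients of Lie groups, as in the work of Howe \cite{Ho}, Li \cite{Li} and Li--Zhu \cite{LZ}; see also Oh \cite{Oh}.

Section 2 collects the facts about quantum groups that we use. Section 3 proves the linear inequalities, and Section 4 proves Theorem \ref{main}. The appendix contains a computation with root systems.

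\section{Preliminaries}

\subsection{Quantum groups and central states}

Write $\Phi$ for the roots, $P$ for the weight lattice, and $Q_+$ for the monoid generated by the positive roots. Let $r_\beta$ be the reflection in $\beta$, $r_i=r_{\alpha_i}$, $q_\beta=q^{(\beta,\beta)/2}$, and let $\epsilon$ be the sign character of $W$. Put $x_+=\max(x,0)$. The Hopf $*$-algebra $U=U_q(\g)$ has generators $E_i,F_i,K_\mu$ ($\mu\in P$). With $K_i=K_{\alpha_i}$,
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad E_i^*=F_iK_i.$$
The simple object of highest weight $\Lambda$ is $V(\Lambda)$, and $V_\eta$ denotes a weight space of $V$.

The matrix coefficients $c_{v,v'}(x)=\langle xv',v\rangle$ span the $*$-algebra $\OO=\OO(K_q)$, with $c_{u,u'}c_{v,v'}=c_{u\otimes v,u'\otimes v'}$. We give $\OO$ its universal $C^*$-norm. If $v,v'$ are unit vectors of weights $\eta,\eta'$, then $c_{v,v'}^*$ is $q^{(\rho,\eta-\eta')}$ times a matrix coefficient of unit vectors in the conjugate object \cite{NT1}. Hence
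\begin{equation}\label{entry}
\|c_{v,v'}\|\le q^{(\rho,\eta-\eta')_+}.
\end{equation}

For $t\in T_\C$, let $C_t$ be the natural endomorphism that acts on a simple object $V$ by $\chi_V(t)/d(V)$. Define a functional on $\OO$ by
$$\varphi_t(c_{v,v'})=\langle C_tv',v\rangle.$$
By \cite[Section 6]{PV} and \cite{DFY}, $t$ is admissible if and only if $\varphi_t$ is positive. In that case $|\varphi_t(y)|\le\|y\|$ for all $y\in\OO$.

We need the braiding and the braid group operators. The braiding \cite[Chapter 7]{Ja2} is given on vectors of weights $\eta,\eta'$ by
\begin{equation}\label{braid}
\sigma(v\otimes v')=q^{-(\eta,\eta')}\sum_a\Theta_a^-v'\otimes\Theta_a^+v.
\end{equation}
Here $\Theta_a^\pm\in U^\pm$ has weight $\pm\gamma_a$ with $\gamma_a\in Q_+$. The term with $\gamma_a=0$ is $1\otimes 1$, and the term with $\gamma_a=n\alpha_i$ is a non-zero multiple of $F_i^n\otimes E_i^n$.

Let $A_i$ be the inverse of Lusztig's operator $T''_{i,1}$. It maps $V_\eta$ onto $V_{r_i\eta}$ and commutes with all maps that intertwine $E_i,F_i,K_i$. By \cite[Proposition 5.3.4]{Lu},
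\begin{equation}\label{mult}
A_i(u\otimes v)=A_iu\otimes A_iv\qquad\text{whenever }E_iu=0.
\end{equation}

\subsection{Soibelman's representations}\label{soib}

We recall the following from \cite[Chapter 3]{KS}. Restriction to the $i$-th quantum $SU(2)$ gives a $*$-representation $\pi_i$ of $\OO$ on $\ell^2(\Z_{\ge0})$, with basis $(\varepsilon_k)$. If $v,v'$ have weights $\eta,\eta'$, then $\pi_i(c_{v,v'})=0$ unless $\eta-\eta'\in\Z\alpha_i$. In that case it is a weighted shift $\varepsilon_k\mapsto\C\varepsilon_{k-d}$, where $d=\frac12\langle\eta+\eta',\alpha_i^\vee\rangle$.

Let $r_{i_1}\cdots r_{i_L}$ be a reduced word for the longest element of $W$. Put $\beta_k=r_{i_1}\cdots r_{i_{k-1}}\alpha_{i_k}$ and $\pi=\pi_{i_1}\otimes\cdots\otimes\pi_{i_L}$. The twists of $\pi$ by $T$ form a faithful family for the $C^*$-completion of $\OO$. So $\|y\|=\|\pi(y)\|$ when $y$ is a matrix coefficient of two weight vectors.

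For a dominant integral weight $\theta$, let $b=c_{v,v'}$, where $v$ and $v'$ are unit lowest and highest weight vectors of $V(\theta)$. Suppose that the lowest weight is $-\theta$. Then, up to a phase,
\begin{equation}\label{diag}
\pi(b)=R^{(\theta,\beta_1)}\otimes\cdots\otimes R^{(\theta,\beta_L)},\qquad R\varepsilon_k=q^k\varepsilon_k.
\end{equation}
By \eqref{braid}, for vectors $u,u'$ of weights $\eta,\eta'$ we also have
\begin{equation}\label{comm}
c_{u,u'}\,b=q^{(\theta,\eta+\eta')}\,b\,c_{u,u'}.
\end{equation}

\subsection{Verma modules}

For $t=st_\lambda$, put
$$\Phi_t=\{\beta\in\Phi:\beta(t)=1\},\qquad\Phi[t]=\{\beta\in\Phi:\beta(s)=1,\ \langle\lambda,\beta^\vee\rangle\in\Z\}.$$
Let $W[t]$ be the Weyl group of $\Phi[t]$; it fixes $s$. Since $K$ is simply connected, the stabilizer of $t$ in $W$ is the Weyl group of $\Phi_t$. We call $t$ \emph{regular} if $\Phi_t=\varnothing$.

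Let $U'\subset U$ be generated by the $E_i$, $F_iK_i$ and $K_{2\mu}$. Then $\Delta(U')\subset U\otimes U'$. Let $M(t)$ be the Verma module of $U'$ on whose highest weight vector $K_{-2\mu}$ acts by $\mu(tt_{-\rho})$, and let $L(t)$ be its simple quotient. For $\gamma\in Q_+$, let $M(t)^\gamma$ be the weight space lying $\gamma$ below the top. There $K_{-2\mu}$ acts by $\mu(tt_{-\rho-\gamma})$. We use the following standard facts \cite[Chapter 4]{Jos2}, \cite{VY}, where brackets denote classes in the Grothendieck group.
\begin{enumerate}
\item[(V1)] The composition factors of $M(t)$ have the form $L(wt)$ with $w\in W[t]$.
\item[(V2)] If $\beta\in\Phi[t]$ is positive and $(\lambda,\beta)>0$, then $M(r_\beta t)$ is a proper submodule of $M(t)$.
\item[(V3)] $[V(\Lambda)]=\sum_{w\in W}\epsilon(w)[M(wt_{\Lambda+\rho})]$.
\end{enumerate}

\subsection{The spherical form}

Put $h_t(y,y')=\varphi_t(y'^*y)$. This form is Hermitian exactly when $st_{-\lambda}\in Wt$, and we then call $t$ \emph{Hermitian}. If $-1\in W$, this means that
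\begin{equation}\label{herm}
w\lambda=\lambda\quad\text{and}\quad ws=s^{-1}\qquad\text{for some }w\in W.
\end{equation}
Let $t$ be Hermitian. The isotypic components $\OO[V]$ of the adjoint action of $U$ on $\OO$ are orthogonal for $h_t$. The quotient of $\OO$ by the radical of $h_t$ is the irreducible spherical module of the Drinfeld double with parameter $t$ \cite{Ar1}. Thus $h_t$ has finite rank $m_V(t)\dim V$ on $\OO[V]$, where $m_V(t)$ is the multiplicity of $V$ in that module. We use two known facts.
\begin{enumerate}
\item[(S1)] Let $t$ be regular, with $(\lambda,\beta)>0$ for all positive $\beta\in\Phi[t]$. If $[L(t)]=\sum_{w\in W[t]}n_w[M(wt)]$, then $m_V(t)=\sum_wn_w\dim V_{\lambda-w\lambda}$.
\item[(S2)] On a subspace of the multiplicity space of $\OO[V]$, the determinant of $h_t$ is a positive constant times
$$\prod_{\beta>0}\prod_{k\ge1}\big(q_\beta^{2k}+q_\beta^{-2k}-\beta(t)-\beta(t)^{-1}\big)^{\dim V_{k\beta}}.$$
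So this product is non-negative if $t$ is admissible.
\end{enumerate}
Statement (S1) comes from the exact functor of Joseph and Letzter, which takes Verma modules to principal series and $L(t)$ to the irreducible spherical module; see \cite[Section 8.4]{Jos2} and \cite[Section 4]{Ar2}. For (S2), the form $h_t$ is the pullback of the standard pairing between the spherical principal series at $st_\lambda$ and at $st_{-\lambda}$. On harmonic elements, each of the two maps into these principal series contributes a quantum PRV determinant; see \cite[Theorem 8.2.10]{Jos2} and \cite{Ar1}.

\begin{lem}\label{rank}
Under the hypotheses of {\rm(S1)}, $m_V(t)=\sum_{w\in W[t]}\epsilon(w)\dim V_{\lambda-w\lambda}$.
\end{lem}

\begin{proof}
This is Jantzen's translation argument \cite{Ja1}. By (V1), an expansion as in (S1) exists, with $n_1=1$. Let $\beta$ be a simple root of $\Phi[t]$. Since $\beta^\vee$ is primitive in the coroot lattice, there is $\lambda'\in\lambda+P$ that is orthogonal to $\beta$ and positive on the other simple roots of $\Phi[t]$. Let $\mathcal T$ be the following map of Grothendieck groups: tensor with the simple object of extremal weight $\lambda'-\lambda$, and keep only the composition factors $L(st_{w\lambda'})$, $w\in W[t]$. It preserves classes of modules.

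For $w\in W[t]$ we have $\|w\lambda'-\lambda\|>\|\lambda'-\lambda\|$ unless $w\lambda'=\lambda'$. With (V1), this gives $\mathcal T[M(wt)]=[M(st_{w\lambda'})]$. Hence $\mathcal T$ kills the class of $M(t)/M(r_\beta t)$, and therefore that of its quotient $L(t)$. This says $n_w+n_{wr_\beta}=0$ for all $w$. So $n_w=\epsilon(w)$.
\end{proof}

The next lemma is the usual signature argument, used in the same way in \cite{Ar2}. For $q=1$ and $t\in T$, we take $\OO$ to be the algebra of representative functions on $K$, and define $m_V(t)$ through the rank of $h_t$.

\begin{lem}\label{deform}
Let $(q,t)$ move along a continuous path, with $0<q\le1$, on which $t$ is Hermitian and every $m_V(t)$ is constant. If $\varphi_t$ is positive at one point of the path, it is positive at every point.
\end{lem}

\begin{proof}
The algebras $\OO(K_q)$ can be realized on one vector space so that the product, the involution and the isotypic projections are continuous in $q\in(0,1]$; see \cite[Section 1]{NT2}. The positive and negative indices of $h_t$ on $\OO[V]$ are then lower semicontinuous. Their sum is finite and constant, so both are constant.
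\end{proof}

\section{A sharp decay estimate}

\begin{defi}
A root $\alpha$ is \emph{resonant} for $t=st_\lambda$ if $\alpha\in\Phi[t]$ and $\alpha$ is orthogonal to $\Phi_t$.
\end{defi}

A resonant root has $\alpha(s)=1$ and $\langle\lambda,\alpha^\vee\rangle\in\Z\setminus\{0\}$. For each simple root $\alpha_j$, put
$$\kappa_j=\frac14\sum_{\beta>0,\ (\beta,\alpha_j)\ne0}\beta.$$
The goal of this section is the following statement, in which $\lambda$ need not be dominant.

\begin{prop}\label{key}
If $t=st_\lambda$ is admissible and $\alpha_j$ is not resonant for $t$, then
$$(\rho-\lambda,\omega_i)\ge(\kappa_j,\omega_i)\qquad\text{for all }i\ne j.$$
\end{prop}

Fix $\alpha=\alpha_j$. Let $\theta$ be the dominant root in $W\alpha$, and let $b$ be the corresponding element of Section \ref{soib}.

\subsection{Elements of small norm}

\begin{lem}\label{small}
There is $N_0$, depending only on $\g$, with the following property. If $N\ge N_0$ and $u,u'$ are unit weight vectors in an object $V$, with $u$ of weight $\eta$, then
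$$\|b^Nc_{u,u'}b^N\|\le(\dim V)^L\prod_{\beta\in\Phi,\ (\beta,\theta)>0}q^{(\eta,\beta)_+}.$$
\end{lem}

\begin{proof}
Choose the reduced word so that it begins with a reduced word for $r_\theta$, of length $l$. Since $\theta$ is dominant, $\beta_1,\dots,\beta_l$ are exactly the roots with $(\beta,\theta)>0$.

Expanding the coproduct in an orthonormal basis of weight vectors writes $\pi(c_{u,u'})$ as a sum of at most $(\dim V)^L$ terms $\bigotimes_k\pi_{i_k}(c_{u_{k-1},u_k})$, with $u_0=u$ and $u_L=u'$. Consider a non-zero term. Let $\eta_k$ be the weight of $u_k$, and let $d_k$ be the shift of the $k$-th factor. Then
$$\eta_k=r_{i_k}\eta_{k-1}+d_k\alpha_{i_k}.$$
Put $D=|d_1|+\dots+|d_l|$. For $k\le l$, the recursion gives
$$(\rho,\eta_{k-1}-\eta_k)=(\eta_{k-1},\alpha_{i_k})-d_k(\rho,\alpha_{i_k})\ge(\eta,\beta_k)-CD,$$
where $C$ depends only on $\g$.

A weighted shift $S$ by $d$ steps satisfies $\|R^aSR^a\|\le q^{a|d|}\|S\|$ for $a\geq0$. Also $(\theta,\beta_k)\ge1$ for $k\le l$. By \eqref{entry} and \eqref{diag}, our term, multiplied on both sides by $\pi(b)^N$, has norm at most
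$$q^{ND}\prod_{k\le l}q^{(\eta,\beta_k)_+-CD}.$$
So any $N_0\ge lC$ works.
\end{proof}

Fix $N\ge N_0$ and put $n=4N$. Let $v,v'\in V(2N\theta)$ be unit vectors of the extremal weights $-2N\alpha$ and $2N\alpha$. For dominant $\Lambda\in P$ with $\langle\Lambda,\alpha^\vee\rangle\ge n$, let $u\in V(\Lambda)$ be a unit highest weight vector, and put
$$u'=F_j^nu/\|F_j^nu\|,\qquad y_\Lambda=c_{u,u'}c_{v,v'}.$$
We now use the centrality of $\varphi_t$ to replace $y_\Lambda$ by an element covered by Lemma \ref{small}.

\begin{lem}\label{decay}
If $t$ is admissible and $\mu\in P$ is dominant and orthogonal to $\alpha$, then
$$\limsup_{m\to\infty}|\varphi_t(y_{\Lambda+m\mu})|^{1/m}\le q^{2(\kappa_j,\mu)}.$$
\end{lem}

\begin{proof}
Starting from $w=1$, replace $w$ by $r_iw$ whenever $(w\alpha,\alpha_i)<0$. This builds a reduced word and stops when $w\alpha=\theta$. At each step, apply $A_i$ to the four vectors $u,u',v,v'$ and normalize them. We claim that each step multiplies $\varphi_t(c_{u,u'}c_{v,v'})$ by a positive number independent of $\Lambda$.

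Before the step, the four weights are $w\Lambda$, $w(\Lambda-n\alpha)$, $-2Nw\alpha$ and $2Nw\alpha$. The root $w^{-1}\alpha_i$ is positive and differs from $\alpha$. So adding $\alpha_i$ to either of the first two weights does not give a weight of $V(\Lambda)$, and $E_iu=E_iu'=0$. Also $E_iv=0$, since $v$ is extremal and its weight pairs positively with $\alpha_i$.

Put $\xi=u\otimes v$ and $\xi'=u'\otimes v'$. These have the same weight, and $E_i\xi=0$. The operator $A_i$ commutes with $C_t$, and with the orthogonal projection onto the simple $\langle E_i,F_i,K_i\rangle$-module generated by $\xi$. Therefore
$$\langle C_tA_i\xi',A_i\xi\rangle=\|A_i\xi\|^2\langle C_t\xi',\xi\rangle.$$
By \eqref{mult}, the step multiplies $\varphi_t(c_{u,u'}c_{v,v'})$ by
$$\frac{\|A_iu\|\,\|A_iv\|}{\|A_iu'\|\,\|A_iv'\|}.$$
Again by \eqref{mult}, there is $a>0$ such that $\|A_ix\|=a^{\langle\eta,\alpha_i^\vee\rangle}$ for every unit vector $x$ of weight $\eta$ killed by $E_i$. The weights of $u$ and $u'$ differ by $nw\alpha$, so the claim follows.

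After the last step, $c_{v,v'}$ equals $b^{2N}$ up to a phase. By \eqref{comm},
$$c_{u,u'}b^{2N}=q^{N(\alpha,2\Lambda-n\alpha)}\,b^Nc_{u,u'}b^N.$$
This scalar does not change when $\Lambda$ is replaced by $\Lambda+m\mu$, and $\dim V(\Lambda+m\mu)$ grows polynomially in $m$. So Lemma \ref{small} bounds the limit superior by $q^e$, where
$$e=\sum_{\beta>0,\ (\beta,\alpha)>0}(\mu,\beta).$$
The reflection $r_\alpha$ fixes $\mu$, permutes the positive roots other than $\alpha$, and reverses the sign of their pairing with $\alpha$. Hence $e=2(\kappa_j,\mu)$.
\end{proof}

\subsection{Expansion in Verma traces}

Let $\mathsf A(\tau)=\sum_w\epsilon(w)(w\rho)(\tau)$ be the Weyl denominator. We say that $\Lambda\in P$ is \emph{large} if all $\langle\Lambda,\alpha_i^\vee\rangle$ exceed a bound, which may depend on $N$.

\begin{lem}\label{trace}
There are regular functions $f_\gamma$ on $T_\C$, for $\gamma\in Q_+$, with the following properties.
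\begin{enumerate}
\item They lie in one finite dimensional space, in which their norms grow at most exponentially in the height of $\gamma$.
\item For large $\Lambda$ there is $k_\Lambda\ne0$, depending only on $\langle\Lambda,\alpha^\vee\rangle$, such that for all $\tau\in T_\C$,
$$\mathsf A(\tau)\varphi_\tau(y_\Lambda)=k_\Lambda\sum_{w\in W}\epsilon(w)\sum_{\gamma\in Q_+}f_\gamma(w\tau)\,\Lambda\big((w\tau)t_{-\rho-\gamma}\big).$$
\item $f_0(\tau)$ is a non-zero monomial times $\prod_{k=1}^n(1-q_\alpha^{2k}\alpha(\tau))$.
\item Given $\gamma$ and $k\ge1$, if $N$ is large enough then $f_\gamma(\tau)=f_{\gamma-k\alpha}(\tau t_{-k\alpha})$ on the hypersurface $\alpha(\tau)=q_\alpha^{-2k}$. Here $f_{\gamma'}=0$ for $\gamma'\notin Q_+$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x,x'$ in an object $V$, let $I(c_{x,x'})$ be the operator on an object $V'$ obtained by taking the $(x,x')$ matrix entry of the double braiding of $V\otimes V'$. Suppose $x'$ has weight $\eta$. By \eqref{braid} and the hexagon identities, for $y\in\OO$,
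\begin{equation}\label{I}
I(y\,c_{x,x'})=\sum_{a,e}\langle\Theta_e^-\Theta_a^+x',x\rangle\ \Theta_e^+K_{-\eta-\gamma_a}\,I(y)\,\Theta_a^-K_{-\eta}.
\end{equation}

The partial quantum trace of the double braiding over $V'=V(\Lambda')$ is a scalar on $V(\Lambda'')$. On a highest weight vector, \eqref{I} shows that this scalar is $\chi_{V'}(t_{\Lambda''+\rho})$. By Weyl's formula it equals $d(V')\chi_{V(\Lambda'')}(\tau)/d(V(\Lambda''))$, where $\tau=t_{\Lambda'+\rho}$. Thus
$$d(V')\varphi_\tau(y)=\Tr_{V'}(K_{-2\rho}I(y))\qquad(y\in\OO).$$

Since $u$ is a highest weight vector, \eqref{I} gives $I(c_{u,u'})=k'_\Lambda F_j^nK_{n\alpha}K_{-2\Lambda}$, where $k'_\Lambda\ne0$ depends only on $\langle\Lambda,\alpha^\vee\rangle$. Apply \eqref{I} to $y_\Lambda$ and use cyclicity of the trace. This gives
\begin{equation}\label{fin}
d(V')\varphi_\tau(y_\Lambda)=k'_\Lambda\Tr_{V'}(ZK_{-2\Lambda}),
\end{equation}
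where, with $\eta=2N\alpha$,
$$Z=\sum_{a,e}\langle\Theta_e^-\Theta_a^+v',v\rangle\ \Theta_a^-K_{-\eta-2\rho}\,\Theta_e^+K_{-\eta-\gamma_a}\,F_j^nK_{n\alpha}.$$
This is a finite sum, in which $\gamma_e-\gamma_a=n\alpha$. It is an element of $U'$ of weight zero, independent of $\Lambda$. Define $f_\gamma(\tau)$ to be the trace of $Z$ on $M(\tau)^\gamma$.

(1) The matrix entries of each generator of $U'$ on $M(\tau)$ are Laurent polynomials in $\tau$ of bounded degree. So the same holds for $Z$. Give $M(\tau)^\gamma$ the quotient of the $\ell^1$-norm on words in the $F_iK_i$. For $\tau\in T$, the defining relations show that each generator has norm at most exponential in the height of $\gamma$ on this space. The dimension of the space grows polynomially. This proves (1).

(2) By (1), for large $\Lambda$ the right side converges to a regular function of $\tau$. At the points $\tau=t_{\Lambda'+\rho}$, the identity follows from \eqref{fin}, (V3) and $d(V')=\mathsf A(\tau)/\mathsf A(t_\rho)$. These points are Zariski dense.

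(3) On the highest weight vector of $M(\tau)$, only terms with $\gamma_e\le n\alpha$ survive. So $\gamma_e=n\alpha$ and $\gamma_a=0$. We have $\langle F_j^nv',v\rangle\ne0$, and the rank one formula for $E_j^nF_j^n$ gives the stated product.

(4) On this hypersurface, $M(\tau t_{-k\alpha})$ is the submodule of $M(\tau)$ generated by $F_j^k$ applied to the highest weight vector. By the Serre relations, $F_j^nU^-_{-\gamma}\subset U^-F_j^k$ once $n$ is large in terms of $\gamma$ and $k$. Then $Z$ maps $M(\tau)^\gamma$ into the submodule, so the two traces agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $\alpha$ is also non-resonant for a point $tt_\gamma\in Wt$ with $0\ne\gamma\in Q_+$. The inequality for that point implies the inequality for $t$. So we may assume that there is no such point.

\emph{The expansion at $t$.} Let $\partial_\beta$ be the invariant vector field on $T_\C$ with $\partial_\beta\mu=(\mu,\beta)\mu$ for $\mu\in P$. For $\tau=wt$, put
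$$D_\tau=\epsilon(w)\prod_{\beta\in\Phi_t,\ \beta>0}\partial_{w\beta}.$$
This does not depend on the choice of $w$. The function $\mathsf A$ vanishes at $t$ to order $|\Phi_t|/2$, and $(D_t\mathsf A)(t)\ne0$. Apply $D_t$ to Lemma \ref{trace}(2) and evaluate at $t$. For large $\Lambda$, we find that $\varphi_t(y_\Lambda)/k_\Lambda$ is a fixed non-zero multiple of
$$G(\Lambda)=\sum_{\tau\in Wt}\sum_{\gamma\in Q_+}p_{\tau,\gamma}(\Lambda)\,\Lambda(\tau t_{-\rho-\gamma}),\qquad p_{\tau,\gamma}(\Lambda)=\Lambda(\tau)^{-1}D_\tau(\Lambda f_\gamma)(\tau).$$
The $p_{\tau,\gamma}$ are polynomials in $\Lambda$ of bounded degree, whose coefficients grow at most exponentially in $\gamma$. Collect terms, writing $G(\Lambda)=\sum_{\xi\in T_\C}p_\xi(\Lambda)\Lambda(\xi)$.

\emph{The exponent $\xi_0=tt_{-\rho}$ occurs.} Finitely many pairs $(\tau,\gamma)$ contribute to $p_{\xi_0}$, and they do not depend on $N$. Apart from $(t,0)$, they all have $\alpha$ resonant for $\tau$. Such points come in pairs $\tau$ and $r_\alpha\tau=\tau t_{-k\alpha}$, where $\alpha(\tau)=q_\alpha^{-2k}$ with $k\ge1$. Since $\alpha\perp\Phi_\tau$, we have $D_{r_\alpha\tau}=-D_\tau$, and the vector fields in $D_\tau$ are tangent to the level sets of $\alpha$. By Lemma \ref{trace}(4), $p_{\tau,\gamma}+p_{r_\alpha\tau,\gamma-k\alpha}=0$ for all these pairs when $N$ is large enough. Fix such an $N$. Then $p_{\xi_0}=p_{t,0}$.

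Put $\Pi(\Lambda)=\prod_{\beta\in\Phi_t,\,\beta>0}(\Lambda,\beta)$. If $f_0(t)\ne0$, the leading term of $p_{t,0}$ is $f_0(t)\Pi$. If $f_0(t)=0$, then by Lemma \ref{trace}(3), $\alpha\in\Phi[t]$ and the differential of $f_0$ at $t$ is a non-zero multiple of $\alpha$. The leading term is then a non-zero multiple of the derivative of $\Pi$ in the direction $\alpha$. This derivative is non-zero because $\alpha$, being non-resonant, is not orthogonal to $\Phi_t$. In both cases $p_{\xi_0}\ne0$.

\emph{Comparison of exponents.} Let $\mu=\omega_i$ with $i\ne j$. Group the terms of $G(\Lambda+m\mu)$ by the value $z=\mu(\xi)$:
$$G(\Lambda+m\mu)=\sum_zz^mG_z(\Lambda,m),$$
where $G_z$ is a polynomial in $m$. For any $r>0$, finitely many $z$ have $|z|>r$, and by absolute convergence the others contribute at most $r^m$ times a polynomial in $m$. So Lemma \ref{decay} forces $G_z=0$ whenever $|z|>q^{2(\kappa_j,\mu)}$. For such $z$, setting $m=0$ gives
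$$\sum_{\mu(\xi)=z}p_\xi(\Lambda)\Lambda(\xi)=0\qquad\text{for all large }\Lambda.$$
Repeating the argument with $\rho$ in place of $\mu$ splits this series into finite sums, each of which vanishes for all large $\Lambda$. Distinct exponentials are linearly independent over the polynomials, so $p_\xi=0$ whenever $\mu(\xi)=z$. Since $p_{\xi_0}\ne0$, we conclude that
$$q^{2(\rho-\lambda,\mu)}=|\mu(\xi_0)|\le q^{2(\kappa_j,\mu)}.$$
As $q<1$, this is the proposition.
\end{proof}

\section{The spectral gap}

\subsection{The extremal points are admissible}

For $s\in T$, let $\rho_s$ be half the sum of the positive roots in $\Phi_s$.

\begin{prop}\label{classes}
For every $s\in T$, the point $st_{\rho_s}$ is admissible.
\end{prop}

\begin{proof}
The point $t=st_{\rho_s}$ is regular and Hermitian, and $\Phi[t]=\Phi_s$. The centralizer $K_s$ of $s$ is connected, with root system $\Phi_s$. By Lemma \ref{rank} and Weyl's formula for $K_s$, we have $m_V(t)=\dim V^{K_s}$ for every $q<1$. At $q=1$, the functional $\varphi_t$ is integration over the conjugacy class $K/K_s$ of $s$. It is positive, and again $m_V(t)=\dim V^{K_s}$. Now apply Lemma \ref{deform}.
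\end{proof}

For central $s$ this gives $\Sigma_\triv$. For $s=s_*$, the system $\Phi_s$ has type $D_n$, $B_4$ or $A_2$, and $\rho_s=\lambda_*$. So $t_*$ is admissible. In type $A_{n-1}$, take $s=\operatorname{diag}(z,\dots,z,z^{1-n})$ and let $z\to1$. Since $\Sigma$ is closed, $t_{\lambda_0}$ is admissible.

In the other types, the quotient of $U(\g)$ by the Joseph ideal is the irreducible spherical Harish-Chandra module of the complex group $K_\C$ with infinitesimal character $(\lambda_0,\lambda_0)$ \cite{Jos1}. It is unitary \cite{AB}. By the main theorem of \cite{Ar2}, for real $\lambda$ the point $t_\lambda$ is admissible if and only if the spherical module of $K_\C$ with infinitesimal character $(\lambda,\lambda)$ is unitary. This proves the first sentence of Theorem \ref{main}.

\subsection{The upper bound in types $A$, $C$, $D$, $E$}

From now on $t=st_\lambda$ is admissible and $\lambda$ is dominant. Write $\lambda\le\nu$ if $(\lambda,\omega_i)\le(\nu,\omega_i)$ for all $i$. For dominant $\nu$, this says that $\lambda$ lies in the convex hull of $W\nu$. Let $J$ be the set of $j$ for which $\alpha_j$ is not resonant. For $i\notin J$ we have $\alpha_i(s)=1$, and $\langle\lambda,\alpha_i^\vee\rangle$ is a positive integer.

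If $J=\varnothing$, then $s$ is central and $\lambda-\rho$ is dominant. The bound $|\chi_V(t)|\le d(V)$ and strict convexity force $\lambda=\rho$, so $t\in\Sigma_\triv$. We therefore assume $J\ne\varnothing$.

Call $j$ \emph{good for $\nu$} if $(\kappa_j,\omega_i)\ge(\rho-\nu,\omega_i)$ for all $i\ne j$.

\begin{lem}\label{comb}
Suppose $\langle\nu,\alpha_i^\vee\rangle\le1$ for all $i$. Then $\lambda\le\nu$ in each of the following cases.
\begin{enumerate}
\item $J$ contains two indices that are good for $\nu$.
\item Some $j\in J$ is good for $\nu$, and some component of the Dynkin diagram with $j$ removed is disjoint from $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\nu-\lambda=\sum a_i\alpha_i$. By Proposition \ref{key}, a good $j\in J$ gives $a_i\ge0$ for all $i\ne j$. This proves (1). In case (2), let $\beta$ be the highest root of the component $S$. Since $(\nu-\lambda,\alpha_i)\le0$ for $i\in S$,
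$$0\ge(\nu-\lambda,\beta)=\sum_{i\in S}a_i(\alpha_i,\beta)+a_j(\alpha_j,\beta)\ge a_j(\alpha_j,\beta).$$
As $(\alpha_j,\beta)<0$, we get $a_j\ge0$.
\end{proof}

By Proposition \ref{roots} in the appendix, every index is good for $\lambda_0$ in types $A$, $C$, $D$, $E$. So Theorem \ref{main} holds in these types. In the other three types, the indices of the long simple roots are good for $\lambda_0$. There we assume $\lambda\not\le\lambda_0$ and show that $t\in Wt_*$. In types $B_n$ and $F_4$ we use the standard coordinates $\lambda=\sum x_ie_i$ and rescale the inner product to make the $e_i$ orthonormal. This does not affect Proposition \ref{key}.

\subsection{Type $B_n$}

Here $\lambda_0=(n-\frac32,n-\frac52,\dots,\frac32,1,\frac12)$. Lemma \ref{comb} leaves the cases $J=\{1,n\}$ and $J=\{n\}$. We use the values \eqref{table}.

If $J=\{1,n\}$, the only inequality that can fail is $x_1\le n-\frac32$. Proposition \ref{key} with $j=1$ gives $x_1+x_2\le n-\frac12$, while resonance gives $x_2\ge n-2$. So $x_1\le\frac32\le n-\frac32$, a contradiction.

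Thus $J=\{n\}$. Proposition \ref{key} gives $x_1\le n-1$, and resonance gives $x_i-x_{i+1}\ge1$. Hence $\lambda=(n-1,\dots,1,0)=\lambda_*$, and all $e_i(s)$ equal one number $\zeta$. Since $\alpha_{n-1}$ is resonant, $e_n\notin\Phi_t$, so $\zeta\ne1$. The same reasoning applies to $r_nt$, and gives $\zeta=\zeta^{-1}$. So $\zeta=-1$. This determines $s$ up to the center, and $r_n$ exchanges the two choices. Thus $t\in Wt_*$.

\subsection{Type $F_4$}

The simple roots are $e_2-e_3$, $e_3-e_4$, $e_4$ and $\frac12(e_1-e_2-e_3-e_4)$. We have $\lambda_0=(4,\frac32,1,\frac12)$ and $\lambda_*=(4,2,1,0)$. The pairings with $\omega_1,\omega_2,2\omega_3,\omega_4$ are as follows.
$$\begin{array}{c|cccc}
\lambda&x_1+x_2&2x_1+x_2+x_3&3x_1+x_2+x_3+x_4&x_1\\ \hline
\lambda_0&11/2&21/2&15&4\\
\lambda_*&6&11&15&4
\end{array}$$
Every index is good for $\lambda_*$, so $\lambda\le\lambda_*$ by Lemma \ref{comb}. Proposition \ref{key} also gives
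\begin{equation}\label{f4}
2x_1+x_2+x_3\le\tfrac{21}2\qquad\text{if }1\in J.
\end{equation}
If $1\notin J$, then $2x_1+x_2+x_3\le2(x_1+x_2)-1$. In both cases, $\lambda\not\le\lambda_0$ forces $x_1+x_2>\frac{11}2$.

The roots $e_1-e_2$ and $e_3\pm e_4$ are conjugate to $\alpha_2$ under the stabilizer of $\omega_1$. Applying Proposition \ref{key} to the corresponding conjugates of $t$ shows that all three are resonant. So $d=x_1-x_2$ and $x_3\pm x_4$ are positive integers, and $d\ge x_3+x_4$ by dominance. Next,
$$\tfrac d2+x_3=(2x_1+x_2+x_3)-\tfrac32(x_1+x_2)<\tfrac94.$$
If $1\in J$, this follows from \eqref{f4}. If $1\notin J$, it holds because $x_1+x_2=d+2(x_2-x_3)+2x_3$ is an integer, and so equals $6$. We conclude that $x_3=1$, $x_4=0$ and $d\le2$.

Resonance of the three long roots gives $\alpha_3(s)^2=\alpha_4(s)^2=1$ and $\alpha_3,\alpha_4\notin\Phi_t$. Hence $\alpha_3(s)=-1$. Replacing $t$ by $r_3t$ if necessary, we have $\alpha_4(s)=1$, and then $d\ne1$. Therefore
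$$\lambda=(x+2,x,1,0),\qquad\tfrac74<x\le2.$$
If $1\notin J$, then $x=2$ and $\alpha_1(s)=1$, so $t=t_*$.

If $1\in J$, then $x\le\frac{11}6$ by \eqref{f4}. Keep $s$ fixed and let $x$ vary in $(\frac32,2)$. The only roots orthogonal to $\lambda$ are $\pm\alpha_3$. So $t$ stays regular, and it stays Hermitian by \eqref{herm}. Each $\langle\lambda,\beta^\vee\rangle$ is either constant or lies in $\pm x+\Z$ or $\pm2x+\Z$, and in the latter cases it is never an integer. Thus $\Phi[t]$ and the weights $\lambda-w\lambda$, $w\in W[t]$, are constant. By Lemmas \ref{rank} and \ref{deform}, $t$ is admissible for all these $x$. For $\frac{11}6<x<2$ this contradicts \eqref{f4}.

\subsection{Type $G_2$}

Write $\lambda=x\alpha_1+y\alpha_2$. In these coordinates $\lambda_0=(3,\frac53)$ and $\lambda_*=(3,2)$. Lemma \ref{comb} shows that $1\in J$, so $y\le2$ by Proposition \ref{key}. If $2\in J$, the same proposition gives $x\le3$. Otherwise $x\le2y-1\le3$. Hence
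\begin{equation}\label{tri}
y>\tfrac53,\qquad\tfrac32y\le x\le3.
\end{equation}
On this triangle, the values $\langle\lambda,\beta^\vee\rangle$ are as follows.
$$\begin{array}{c|c||c|c}
\text{short }\beta&\langle\lambda,\beta^\vee\rangle&\text{long }\beta&\langle\lambda,\beta^\vee\rangle\\ \hline
\alpha_1&2x-3y\in[0,1)&\alpha_2&2y-x\in(1/3,1]\\
\alpha_1+\alpha_2&3y-x\in(2,3]&3\alpha_1+\alpha_2&x-y\in(5/6,4/3)\\
2\alpha_1+\alpha_2&x\in(5/2,3]&\omega_2=3\alpha_1+2\alpha_2&y\in(5/3,2]
\end{array}$$
Each of the equalities $3y-x=3$, $2y-x=1$, $y=2$ holds only at $\lambda_*$.

Put $g_\beta=q_\beta^2+q_\beta^{-2}-\beta(t)-\beta(t)^{-1}$, which vanishes exactly when $\beta(t)=q_\beta^{\pm2}$. By the table, $g_\beta\ne0$ for short $\beta$. So (S2), applied to $X$ and $Y$, gives
\begin{equation}\label{signs}
g_{\alpha_1}\,g_{\alpha_1+\alpha_2}\,g_{2\alpha_1+\alpha_2}>0,\qquad g_{\alpha_2}\,g_{3\alpha_1+\alpha_2}\,g_{\omega_2}\ge0.
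\end{equation}
By \eqref{herm}, either $s^2=1$, or $r_1\lambda=\lambda$ and $r_1s=s^{-1}$. We consider three cases.

\emph{Case 1: $s\ne1$, $r_1\lambda=\lambda$ and $r_1s=s^{-1}$.} Since $\omega_2=\omega_1+r_1\omega_1$, we have $\omega_2(s)=1$, and so $g_{\omega_2}<0$. The numbers $g_{\alpha_2}$ and $g_{3\alpha_1+\alpha_2}$ are complex conjugates, so \eqref{signs} forces $g_{\alpha_2}=0$. Thus $\lambda=\lambda_*$, $\alpha_2(s)=1$ and $\alpha_1(s)^3=\omega_2(s)=1$. So $t$ is $t_*$ or $r_1t_*$.

\emph{Case 2: $s$ has order two.} Then $\beta(s)=1$ for exactly two positive roots, one short and one long, and these are orthogonal. The other roots have $\beta(s)=-1$ and $g_\beta>0$. The first inequality in \eqref{signs} forces the short root to be $\alpha_1$. The long one is then $\omega_2$, and the second inequality fails.

\emph{Case 3: $s=1$.} We first show that $t_{\lambda_*}$ is admissible. If $\lambda\ne\lambda_*$, then $g_{\alpha_2}>0>g_{\omega_2}$, so $x-y\ge1$ by \eqref{signs}. On the half-open segment $[\lambda,\lambda_*)$ we therefore have $2x-3y\ge2-y>0$. The only integers that can occur in the table there are $x=3$ and $x-y=1$. Both equations hold at $\lambda_*$, so each holds on the whole segment or nowhere on it. Lemmas \ref{rank} and \ref{deform} apply, and $t_{\lambda_*}$ is admissible because $\Sigma$ is closed.

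Now we use \cite[Section 3.1]{Jo}. It shows that an admissible character, with value $z$ at $X$, satisfies $f(a,z)\ge0$ for some $a\ge0$. Here $f$ is the sum of a negative multiple of $a$ and a quadratic polynomial in $z$. At the point $(0,d(X))$, the values computed there are
$$f=0,\qquad\partial_zf=(q-q^{-1})^2[3]_q,\qquad\partial_z^2f=\frac{2[3]_q}{[2]_q^2[7]_q}.$$
Since $d(X)-[7]_q=(q^2-q^{-2})^2[7]_q$, it follows that
$$0\le f(0,z)=\frac{[3]_q}{[2]_q^2[7]_q}\,(d(X)-z)([7]_q-z).$$
But $\lambda_0\le\lambda_*\le\rho$, and these weights are distinct. By strict convexity, $[7]_q=\chi_X(t_{\lambda_0})<\chi_X(t_{\lambda_*})<d(X)$. This contradiction excludes Case 3 and completes the proof of Theorem \ref{main}.\qed

\section{Concluding Remarks}

\begin{enumerate}
\item Theorem \ref{main} also gives the best one-sided constants. For $V$ as in Corollary \ref{norm}, the maximum of $\operatorname{Re}\chi_V$ on $\Sigma\setminus\{t_\rho\}$ is attained at $t_{\lambda_0}$, at $t_*$, or at some $zt_\rho$ with $1\ne z\in Z(K)$.

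\item The point $t_*$ has no classical counterpart. Indeed, take a non-trivial irreducible spherical unitary representation of $K_\C$. For $q$ close to $1$, \cite{Ar2} assigns to it an admissible $st_\lambda$ with $s$ close to $1$, where $\lambda$ is the real part of its infinitesimal character. By Theorem \ref{main}, $\lambda$ lies in the convex hull of $W\lambda_0$, whereas $\lambda_*$ does not. So in types $B_n$ ($n\geq 3$), $F_4$ and $G_2$, the best uniform decay exponents for the category are strictly worse than for the Lie group.
\end{enumerate}

\section{APPENDIX: the weights $\kappa_j$}

\begin{prop}\label{roots}
In types $A$, $C$, $D$, $E$, every index is good for $\lambda_0$. In types $B$, $F_4$, $G_2$, the indices of the long simple roots are good for $\lambda_0$. In types $F_4$ and $G_2$, every index is good for $\lambda_*$.
\end{prop}

\begin{proof}
In types $A$, $B$, $C$, use the standard orthonormal coordinates. On the span of the roots, pairing with $\omega_i$ is a positive multiple of pairing with $\varpi_i=e_1+\dots+e_i$. Counting roots gives
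\begin{equation}\label{table}
\begin{array}{c|cc|c}
&(\kappa_j,\varpi_i),\ i<j&(\kappa_j,\varpi_i),\ i>j&(\rho-\lambda_0,\varpi_i)\\ \hline
A_{n-1}&i/2&(n-i)/2&\min(i,n-i)/2\\
B_n,\ j<n&i&n-3/2&\min(i,n-3/2)\\
B_n,\ j=n&i/2&&\min(i,n-3/2)\\
C_n,\ j<n&i&n-1&i/2\\
C_n,\ j=n&i/2&&i/2
\end{array}
\end{equation}
which proves the claim in these types.

In general, $\kappa_j=\frac12(\rho-\rho_j^\perp)$, where $\rho_j^\perp$ is half the sum of the positive roots orthogonal to $\alpha_j$. Suppose that $\alpha_j$ and $\alpha_k$ are adjacent and of equal length. Then $r_jr_k$ takes $\alpha_j$ to $\alpha_k$. The only positive roots it makes negative are $\alpha_k$ and $\alpha_j+\alpha_k$, and neither is orthogonal to $\alpha_j$. So $\rho_k^\perp=r_jr_k\rho_j^\perp$, that is,
\begin{equation}\label{rec}
\kappa_k=\kappa_j+\big(\tfrac12-\langle\kappa_j,\alpha_k^\vee\rangle\big)(\alpha_j+\alpha_k).
\end{equation}

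In types $D$ and $E$, let $j_0$ be the branch node, so that $\rho-\lambda_0=\omega_{j_0}$. Consider the simple roots orthogonal to $\alpha_{j_0}$, together with the three roots $\alpha_{j_0}+\alpha_k+\alpha_{k'}$, where $k\neq k'$ are neighbors of $j_0$. These span $\alpha_{j_0}^\perp$, and they are indecomposable, hence simple, in $\Phi\cap\alpha_{j_0}^\perp$. The weight $\rho-2\omega_{j_0}+\frac12\alpha_{j_0}$ lies in $\alpha_{j_0}^\perp$ and pairs to $1$ with each of them, so it equals $\rho_{j_0}^\perp$. Thus $\kappa_{j_0}=\omega_{j_0}-\frac14\alpha_{j_0}$. Along an arm $j_0,j_1,j_2,\dots$ of the diagram, \eqref{rec} gives
$$\kappa_{j_k}=\omega_{j_0}+\sum_{l=1}^{k-1}l\,\alpha_{j_l}+\frac{2k-1}4\alpha_{j_k}\qquad(k\geq1).$$
So every index is good for $\lambda_0$.

In type $F_4$, we have $\rho=\frac12(11,5,3,1)$, $\rho_2^\perp=\frac12(5,1,1,1)$ and $\rho_3^\perp=\frac12(5,3,1,0)$. With \eqref{rec}, this gives
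$$\kappa_1=\kappa_2=\rho-\lambda_0,\qquad\kappa_3=\rho-\lambda_*-\tfrac14\alpha_3,\qquad\kappa_4=\rho-\lambda_*+\tfrac14\alpha_4.$$
In type $G_2$, we have $\rho_1^\perp=\frac12\omega_2$ and $\rho_2^\perp=\frac12\omega_1$, so
$$\kappa_1=\rho-\lambda_*-\tfrac14\alpha_1,\qquad\kappa_2=\rho-\lambda_0-\tfrac1{12}\alpha_2.$$
In both types $\lambda_0\le\lambda_*$, and the remaining claims follow.
\end{proof}

\begin{thebibliography}{Jos2}

\bibitem[Ar1]{Ar1} Y. Arano, \emph{Unitary spherical representations of Drinfeld doubles}, J. Reine Angew. Math. 742 (2018), 157--186.

\bibitem[Ar2]{Ar2} Y. Arano, \emph{Comparison of unitary duals of Drinfeld doubles and complex semisimple Lie groups}, Comm. Math. Phys. 351 (2017), 1137--1147.

\bibitem[AB]{AB} A. Astashkevich and R. Brylinski, \emph{Non-local equivariant star product on the minimal nilpotent orbit}, Adv. Math. 171 (2002), 86--102.

\bibitem[DFY]{DFY} K. De Commer, A. Freslon and M. Yamashita, \emph{CCAP for universal discrete quantum groups}, Comm. Math. Phys. 331 (2014), 677--701.

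\bibitem[Ho]{Ho} R. Howe, \emph{On a notion of rank for unitary representations of the classical groups}, in Harmonic Analysis and Group Representations, Liguori, 1982, 223--331.

\bibitem[Ja1]{Ja1} J. C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

\bibitem[Ja2]{Ja2} J. C. Jantzen, \emph{Lectures on Quantum Groups}, Amer. Math. Soc., 1996.

\bibitem[Jo]{Jo} C. Jones, \emph{Quantum $G_2$ categories have property (T)}, Internat. J. Math. 27 (2016); arXiv:1504.08338.

\bibitem[Jos1]{Jos1} A. Joseph, \emph{The minimal orbit in a simple Lie algebra and its associated maximal ideal}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976), 1--29.

\bibitem[Jos2]{Jos2} A. Joseph, \emph{Quantum Groups and Their Primitive Ideals}, Springer, 1995.

\bibitem[KS]{KS} L. Korogodski and Y. Soibelman, \emph{Algebras of Functions on Quantum Groups, Part I}, Amer. Math. Soc., 1998.

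\bibitem[Li]{Li} J.-S. Li, \emph{The minimal decay of matrix coefficients for classical groups}, in Harmonic Analysis in China, Kluwer, 1995, 146--169.

\bibitem[LZ]{LZ} J.-S. Li and C.-B. Zhu, \emph{On the decay of matrix coefficients for exceptional groups}, Math. Ann. 305 (1996), 249--270.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem[NT1]{NT1} S. Neshveyev and L. Tuset, \emph{Compact Quantum Groups and Their Representation Categories}, Soc. Math. France, 2013.

\bibitem[NT2]{NT2} S. Neshveyev and L. Tuset, \emph{$K$-homology class of the Dirac operator on a compact quantum group}, Doc. Math. 16 (2011), 767--780.

\bibitem[Oh]{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002), 133--192.

\bibitem[PV]{PV} S. Popa and S. Vaes, \emph{Representation theory for subfactors, $\lambda$-lattices and $C^*$-tensor categories}, Comm. Math. Phys. 340 (2015), 1239--1280.

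\bibitem[VY]{VY} C. Voigt and R. Yuncken, \emph{Complex Semisimple Quantum Groups and Representation Theory}, Lecture Notes in Math. 2264, Springer, 2020.

\end{thebibliography}

\end{document}
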